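# Oracle Inequalities for the Goldenshluger–Lepski Method over Non-Nested RKHSs and All Gaussian Widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use a Goldenshluger–Lepski rule, without sample splitting, to select among clipped least-squares estimators constrained to balls in reproducing kernel Hilbert spaces (RKHSs). For any kernel and any covariate distribution $P$, the squared $L^2(P)$ error of the selected estimator is at most an absolute constant times the best in-sample bias–variance trade-off, plus a term of order $1/n$. The bound extends to collections of RKHSs which are not nested. For Gaussian kernels we adapt over all widths, with constants independent of the dimension. Beyond the approximation error and the effective dimension at regularisation level $\lambda$, this costs a term of order $\log\log(1/\lambda)/n$, and we prove that no estimator can pay less. These results answer two questions of Page and Grünewälder and replace their worst-case rates by fast rates.

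**Keywords:** Adaptive Estimation, Goldenshluger–Lepski Method, Oracle Inequality, RKHS Regression.

## 1 Introduction

Nonparametric estimators come with tuning parameters whose best values depend on the function being estimated. A selection rule is judged by how closely it imitates an oracle who knows these values. The Goldenshluger–Lepski method [11] builds such a rule from pairwise comparisons, each corrected by a majorant of its random fluctuations.

Page and Grünewälder [23] applied the method to clipped least-squares estimators constrained to a ball of radius $r$ in an RKHS $H$. Their main theorems bound the squared $L^2(P)$ error of the selected estimator by a multiple of
$$\inf_r\big(I_\infty(g,r)+rn^{-1/2}\big),$$
where $I_\infty(g,r)$ is the squared uniform distance from the regression function $g$ to the ball. This gives the rate $n^{-\beta/(1+\beta)}$ for $g\in[C(S),H]_{\beta,\infty}$. They also select the width of a Gaussian kernel on $\mathbb R^d$ from an interval $[\gamma_-,\gamma_+]$, with constants containing $(\gamma_+/\gamma_-)^{d/2}$. They ask whether the width can be allowed to tend to zero, and whether RKHSs which are not nested can be treated.

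We answer both questions and strengthen the oracle. Our main results are Theorems 2, 5, 7 and 10.

- Theorem 2 compares the $L^2(P)$ error with the exact in-sample bias and variance of the non-adaptive estimators. If the noise variance is bounded below, then with probability at least $1-e^{-t}$ the clipped estimator $V\hat h_{\hat r}$ satisfies
$$\|V\hat h_{\hat r}-g\|_{L^2(P)}^2\lesssim\inf_{r\ge0}\|\hat h_r-g\|_{L^2(P_n)}^2+t/n .$$
No assumption is made on $P$, and the kernel need only be measurable.
- Theorem 5 extends Theorem 2 to arbitrary countable collections of kernels.
- Theorem 7 treats Gaussian kernels of all widths, in any dimension, with absolute constants.
- Theorem 10 shows that the iterated logarithm in Theorem 7 is of the optimal order.

The oracle inequalities of [23] follow, up to an additive term of order $t/n$. If the effective dimension is of order $\lambda^{-\zeta}$, we obtain the rate $n^{-\beta/(\beta+\zeta)}$ for all $\beta\in(0,2]$ and $\zeta\in(0,1]$, with smoothness measured in $L^2(P)$. Our estimators do not depend on the confidence level.

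There are two main new tools. Theorem 1 passes from $L^2(P_n)$ to $L^2(P)$ with no logarithmic loss. Lemma 6 shows that a single monotone quantity, the log-determinant, controls the distance between Gaussian kernel matrices of different widths.

### 1.1 Literature Review

For a fixed kernel, Lepski-type rules are studied in [9, 19, 4, 18]. Blanchard, Mathé and Mücke [4] obtain fast rates up to a power of $\log\log n$, and Lin [18] removes this factor for ridge regression. Both assume that $g\in H$. Celisse and Wahl [8] prove fixed-design oracle inequalities for discrepancy principles and transfer them to random design. They obtain slow rates outside $H$ and fast rates over ranges of smoothness inside it. For non-adaptive estimators, fast rates are proved in [6, 26] and recently, for a class which includes constrained least squares, in [25]. The optimal rates there require $\beta+\zeta\ge1$ or an embedding condition on $H$.

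In fixed design, oracle inequalities of the strength of Theorem 2 go back to Kneip [16] for ordered smoothers. Baraud, Giraud and Huet [2] treat unordered linear estimators by attaching to each one a leading eigenspace. Our auxiliary estimators use their device, and Lemma 11 is a variant of their result. Our contribution lies in the passage to $L^2(P)$ and to a continuum of widths.

Training and validation gives adaptive rates by selecting from a finite grid of estimators fitted on part of the sample [7]. For Gaussian kernels it gives the minimax rates up to a factor $n^\epsilon$ [10] or a power of $\log n$ [13]. Bounds of order $n^{-1/2}$ which are uniform over all Gaussian widths appear in [28]. We know of no earlier fast-rate oracle inequality over all widths with dimension-free constants, nor of a lower bound on the cost of choosing the width.

The classical change of norm for clipped linear classes loses a factor $\log n$ [12, Chapter 11]. Mourtada, Vaškevičius and Zhivotovskiy [21] use leverage scores to remove this factor from the expected risk of clipped least squares. Our proof of Theorem 1 also uses leverage scores. It combines them with the forward and backward martingales of [1], and with the idea, familiar from PAC learning [14], of using one part of the sample to confine the class which is tested on another.

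## 2 Problem Definition

Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d. with values in $S\times\mathbb R$, where $S$ is a measurable space and $n\ge2$. Let $X_i\sim P$, $\mathbb E(Y_i\mid X_i)=g(X_i)$ and $\varepsilon_i=Y_i-g(X_i)$. We keep the two standing assumptions of [23].

**(g1)** $\|g\|_\infty\le C$, where $C>0$.

**(Y)** $\mathbb E(\exp(x\varepsilon_i)\mid X_i)\le\exp(\sigma^2x^2/2)$ almost surely, for all $x\in\mathbb R$.

Our rules have one tuning parameter $\tau$, for which we assume

**($\tau$)** $\tau\ge\max(22\sigma^2,C^2)$.

A kernel is a measurable, symmetric, positive semi-definite function $k$ on $S\times S$. Its RKHS is $(H_k,\|\cdot\|_k)$, and $\|k\|_{\rm diag}=\sup_xk(x,x)$. We write $Vf=\max(-C,\min(f,C))$. The norms of $L^2(P)$ and $L^2(P_n)$ are $\|\cdot\|_P$ and $\|\cdot\|_n$, where $P_n$ is the empirical distribution of the covariates. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The vectors $Y,\varepsilon,\mathbf g\in\mathbb R^n$ have entries $Y_i,\varepsilon_i,g(X_i)$.

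The letter $D$ denotes an absolute constant which may change from line to line. Constants $D'$ may depend on further quantities, as stated.

## 3 Regression for a Fixed RKHS

Fix a kernel $k$. Let $\hat h_r$ be the least-squares estimator over $\{h\in H_k:\|h\|_k\le r\}$ which lies in the span of the $k(X_i,\cdot)$. For $\lambda>0$, put
$$K=\Big(\frac{k(X_i,X_j)}{n\lambda}\Big)_{i,j\le n},\quad W=(I+K)^{-1},\quad Q=I-W,\quad \hat f_\lambda=\frac1{n\lambda}\sum_{i=1}^n(WY)_i\,k(X_i,\cdot).$$
The values of $\hat f_\lambda$ at the covariates form the vector $QY$. By [22, Lemma 3], $\hat f_\lambda=\hat h_r$ for $r=\|\hat f_\lambda\|_k$, and every $\hat h_r$ equals $\hat f_\lambda$ for some $\lambda\in[0,\infty]$, the endpoints being understood as limits. Selecting $\lambda$ therefore amounts to selecting a radius.

Define the following functions of $(k,\lambda)$:
$$b=|W\mathbf g|^2/n,\qquad v=\operatorname{tr}Q^2,\qquad a=\mathbf g^{\mathsf T}W\mathbf g/n,\qquad N=\operatorname{tr}Q.$$
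If the errors have conditional variance $\sigma^2$, then $b+\sigma^2v/n$ is exactly the expectation of $\|\hat f_\lambda-g\|_n^2$ given the covariates. The approximation error $a$ and the effective dimension $N$ are the usual upper bounds:
$$b\le a=\min_{h\in H_k}\big(\|h-g\|_n^2+\lambda\|h\|_k^2\big),\qquad v\le N\le\|k\|_{\rm diag}/\lambda.\tag{1}$$
Suppose that $k$ is bounded and $H_k$ is separable, and let $T$ be the integral operator of $k$ on $L^2(P)$. Then Jensen's inequality gives
$$\mathbb Ea\le\bar a:=\inf_{h\in H_k}\big(\|h-g\|_P^2+\lambda\|h\|_k^2\big),\qquad \mathbb EN\le\bar N:=\operatorname{tr}\big(T(T+\lambda)^{-1}\big).\tag{2}$$

To change norms, we introduce further independent covariates $X_{n+1},\dots,X_{2n}\sim P$, which appear only in the analysis. Write $\tilde f=(f(X_i))_{i\le2n}$. A *symmetric family* is a countable family $\mathcal E$ of linear subspaces of $\mathbb R^{2n}$, constructed measurably from $X_1,\dots,X_{2n}$, with weights $\omega_E\ge\dim E$ satisfying $\sum_Ee^{-\omega_E}\le1$. We require that permuting the covariates permutes the coordinates of the subspaces and preserves their weights.

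**Theorem 1.** *Assume (g1). Let $\mathcal E$ be a symmetric family, let $f$ be any estimator based on $(X_i,Y_i)_{i\le n}$, and let $t\ge1$. With probability at least $1-e^{-t}$,*
$$\|Vf-g\|_P^2\le D\Big(\|f-g\|_n^2+\inf_{E\in\mathcal E}\frac{\operatorname{dist}(\tilde f,E)^2+C^2(\omega_E+t)}n\Big).$$

For example, if $f$ takes values in a fixed linear space of dimension $d$, the bound is $D(\|f-g\|_n^2+C^2(d+t)/n)$.

### 3.1 The Goldenshluger–Lepski Method for a Fixed RKHS

We state the rule in a form which also covers collections of kernels. Let $\Theta$ be a countable set indexing candidate pairs $(k_\theta,\lambda_\theta)$, which may depend on the covariates. A subscript $\theta$ marks the objects defined above for this pair. Let $m_\theta$ be functions of the covariates, and $p_\theta$ functions of the data, such that
$$v_\theta\le m_\theta\le p_\theta,\qquad\sum_\theta e^{-m_\theta}\le1.\tag{3}$$

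For a positive semi-definite matrix $M$, let $E(M)$ be the span of its eigenvectors with eigenvalue greater than $1$. Let $\Pi_{\theta,\eta}$ be the orthogonal projection onto $E(K_\theta)+E(K_\eta)$. The auxiliary estimator $\hat f_{\theta,\eta}$ is the least-squares fit with values $\Pi_{\theta,\eta}Y$ at the covariates. It plays the part of an estimator which is less smooth than both candidates, and it exists whether or not their RKHSs are nested. Define
$$\hat\theta=\operatorname*{arg\,min}_{\theta\in\Theta}\Big(\sup_{\eta\in\Theta}\Big(\|\hat f_\theta-\hat f_{\theta,\eta}\|_n^2-\frac{\tau p_\eta}n\Big)+\frac{\tau p_\theta}n\Big),\qquad\hat f=\hat f_{\hat\theta}.\tag{4}$$
The supremum is bounded above and below uniformly in $\theta$, and only finitely many $p_\theta$ lie below any given level. Hence the minimum is attained. Ties are broken by a fixed enumeration.

For a fixed kernel, let $R$ be the rank of $K$. If $R\ge1$, then $v(\lambda)$ decreases continuously from $R$ to $0$, and we define $\lambda_j$ by $v(\lambda_j)=j-1/n$ for $1\le j\le R$. If $R=0$, we take the single value $\lambda_1=1$. We apply (4) to these candidates with $m_j=p_j=j$. The result is $\hat f=\hat h_{\hat r}$, where $\hat r=\|\hat f\|_k$.

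**Theorem 2.** *Assume (g1), (Y) and ($\tau$). For $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|V\hat h_{\hat r}-g\|_P^2\le D\inf_{\lambda>0}\Big(b(\lambda)+\frac{\tau(v(\lambda)+t)}n\Big).$$

Let $I_n(g,k,r)=\inf\{\|h-g\|_n^2:\|h\|_k\le r\}$, which is at most $I_\infty(g,r)$. By (1), the bound is at most
$$D\inf_{r\ge0}\Big(I_n(g,k,r)+r\big(\tau\|k\|_{\rm diag}/n\big)^{1/2}+\tau t/n\Big),$$
which has the form obtained in [23]. When the noise is non-degenerate, we can compare with the realised errors of the constrained estimators.

**Corollary 3.** *Assume also that $\operatorname{Var}(Y_i\mid X_i)\ge\sigma_0^2>0$ almost surely. For $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|V\hat h_{\hat r}-g\|_P^2\le D'\Big(\inf_{r\ge0}\|\hat h_r-g\|_n^2+\frac{\tau t}n\Big),$$
*where $D'$ depends only on $\tau/\sigma_0^2$.*

To obtain rates, we make two more assumptions.

**(H)** The kernel is bounded, $H_k$ is separable and $\sup_{\lambda\le1}\lambda^\zeta\bar N(\lambda)<\infty$ for some $\zeta\in(0,1]$.

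**(g2)** Either $\beta\in(0,1)$ and $g\in[L^2(P),H_k]_{\beta,\infty}$, or $\beta\in[1,2]$ and $g\in T^{\beta/2}L^2(P)$.

The last condition in (H) always holds for $\zeta=1$. The first case of (g2) means that $\sup_\lambda\lambda^{-\beta}\bar a(\lambda)<\infty$, and it is implied by $g\in[C(S),H_k]_{\beta,\infty}$.

**Corollary 4.** *Assume (g1), (g2), (Y), (H) and ($\tau$). Then*
$$\mathbb E\|V\hat h_{\hat r}-g\|_P^2\le D'n^{-\beta/(\beta+\zeta)},$$
*where $D'$ does not depend on $n$.*

For matching lower bounds on the exponent, see [6, 26].

## 4 Regression for a Collection of RKHSs

**($\mathcal K$1)** The set $\mathcal K$ is a countable set of kernels, with fixed weights $w_k$ satisfying $\sum_ke^{-w_k}\le1$.

No relation between the RKHSs is assumed. For each $k$, we form the grid $(\lambda_j)$ of Section 3.1. We apply (4) to all pairs $\theta=(k,j)$ with $m_\theta=p_\theta=j+w_k$.

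**Theorem 5.** *Assume (g1), (Y), ($\tau$) and ($\mathcal K$1). For $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|V\hat f-g\|_P^2\le D\inf_{k\in\mathcal K}\inf_{\lambda>0}\Big(b(k,\lambda)+\frac{\tau(v(k,\lambda)+w_k+t)}n\Big).$$

Uncountable collections which are separable in the supremum norm are also covered. For kernels $k$ and $k'$, the identity $W-W'=W(K'-K)W'$ gives $\|W-W'\|_F\le\|k-k'\|_\infty/\lambda$. The infimum may therefore run over all kernels $k$, with $w_k$ replaced by $\inf_{k'\in\mathcal K}(w_{k'}+n\|k-k'\|_\infty^2/\lambda^2)$.

### 4.1 The Goldenshluger–Lepski Method for Gaussian Kernels of All Widths

**($\mathcal K$2)** The set $S$ is a Borel subset of a separable Hilbert space. The kernels are $k_s(x,y)=\exp(-s\|x-y\|^2)$ for $s\in[0,\infty)$.

The width is $\gamma=s^{-1/2}$, and $k_0$ is constant. Since the dimension may be infinite, Schoenberg's embedding shows that the Laplace kernels $\exp(-s|x-y|)$ on $\mathbb R^d$ are also covered.

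Fixed weights on a grid of widths would give a remainder depending on the scale of $P$. The next lemma allows the covariates to choose the grid instead. For positive definite matrices $A$ and $B$, let
$$\rho(A,B)=\|B^{-1/2}(A-B)A^{-1/2}\|_F.$$

**Lemma 6.** *Assume ($\mathcal K$2). Fix finitely many points $x_i\in S$ and $c>0$, and let $A_s=I+c\,(k_s(x_i,x_j))_{i,j}$. For $s'\le s$, we have $\Delta:=\log\det A_s-\log\det A_{s'}\ge0$. If $\Delta\le1/36$, then $\rho(A_s,A_{s'})\le7\Delta^{1/2}$.*

Let $L_l(s)=\log\det(I+K(k_s,2^{-l}))$. For integers $l\ge0$, $q\ge3$ and $j\ge0$, the candidate $\theta=(l,q,j)$ has
$$\lambda_\theta=2^{-l},\qquad s_\theta=\min\{s\ge0:L_l(s)\ge j4^{-q}\}.\tag{5}$$
We omit $\theta$ if this set is empty. We apply (4) with
$$w_\theta=q+2\log(l+2)+2\log(j+2),\qquad m_\theta=v_\theta+w_\theta,\qquad p_\theta=m_\theta+\log(1+n\lambda_\theta r_\theta^2/\tau),$$
where $r_\theta$ is the RKHS norm of $\hat f_\theta$. These choices satisfy (3).

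**Theorem 7.** *Assume (g1), (Y), ($\tau$) and ($\mathcal K$2). For $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|V\hat f-g\|_P^2\le D\inf_{s\ge0}\inf_{0<\lambda\le1}\Big(b+\frac\tau n\Big(v+\log\Big(1+N+\frac{na}\tau\Big)+\log\log\frac{e^2}\lambda+t\Big)\Big),$$
*where $b,v,a,N$ are evaluated at $(k_s,\lambda)$.*

The first logarithm is at most $\log(1+2n)$. It can be dropped if $b$ and $v$ are replaced by $a$ and $N$.

**Corollary 8.** *Under the same assumptions,*
$$\mathbb E\|V\hat f-g\|_P^2\le D\inf_{s\ge0}\inf_{0<\lambda\le1}\Big(\bar a(k_s,\lambda)+\frac\tau n\Big(\bar N(k_s,\lambda)+\log\log\frac{e^2}\lambda\Big)\Big).\tag{6}$$
*Moreover, for $t\ge1$, with probability at least $1-e^{-t}$,*
$$\|V\hat f-g\|_P^2\le D\inf_{s\ge0}\inf_{r\ge0}\big(I_n(g,k_s,r)+r(\tau/n)^{1/2}+\tau t/n\big).\tag{7}$$

The kernels in [23] are multiplied by $\gamma^{-d}$, so our $r$ is their $\gamma^{-d/2}r$. Thus (7) extends their Gaussian oracle inequality to all widths and removes its dependence on $\gamma_-$, $\gamma_+$ and $d$. Inequality (6) also covers functions of finite smoothness.

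**Corollary 9.** *Assume also that $S=[-1,1]^d$ and that $g$ is Hölder smooth of order $\alpha>0$. Then $\mathbb E\|V\hat f-g\|_P^2\le D'n^{-2\alpha/(2\alpha+d)}$, where $D'$ depends on neither $n$ nor $P$.*

This is the minimax rate, attained adaptively and with no logarithmic factor. The proof uses exponentially small $\lambda$, as is done for a fixed width in [17].

Theorem 2 shows that choosing the radius costs only a term of order $1/n$. Choosing the width as well costs strictly more.

**Theorem 10.** *For all sufficiently large $n$, there are a distribution $P$ on $[0,1]$ and functions $g_1,\dots,g_J$ bounded by $1$ with the following properties.*

1. *For each $g=g_j$, there are $s>0$ and $\lambda\in[1/n,1]$ such that $\bar a(k_s,\lambda)\le1/n$ and $\bar N(k_s,\lambda)\le5$.*
2. *If the errors are standard normal and independent of the covariates, then every estimator $f$, even one which depends on $P$, satisfies*
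$$\max_j\mathbb E_{g_j}\|f-g_j\|_P^2\ge\frac{\log\log n}{16n}.$$

Consequently, no estimator satisfies (6) with $\log\log(e^2/\lambda)$ replaced by a non-increasing function of $\lambda$ which is of smaller order as $\lambda\to0$.

## 5 Discussion

Nestedness is used in [23] to supply an estimator which is less smooth than two given ones. Adding leading eigenspaces supplies such an estimator in general, and its complexity is at most a constant times the sum of the two complexities. The grid (5) then removes the restriction on the widths.

Some limitations remain. The rules require upper bounds for $C$ and $\sigma$, as in [23], and the constants have not been optimised. The oracle in Corollary 3 is measured in $L^2(P_n)$, and we make no claim about the smallest $L^2(P)$ error along the path. Finally, the remainder in (6) is optimal, but we have not determined whether the term $\log(1+N+na/\tau)$ in the finer bound of Theorem 7 is necessary. It matters only when the rest of that bound is of smaller order than $(\log n)/n$.

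## Appendix A: Proofs for a Fixed RKHS and for Countable Collections

It suffices to prove each high-probability statement with probability $1-De^{-t}$, since $t\ge1$ may then be replaced by $t+\log D$.

### A.1 Auxiliary Results

Given the covariates, the errors are independent and $\sigma^2$-subgaussian. Let $B$ be a matrix depending only on the covariates. By [15, Theorem 2.1], with conditional probability at least $1-e^{-x}$,
$$|B\varepsilon|^2\le\sigma^2\big(2\|B\|_F^2+3\|B\|^2x\big).\tag{8}$$
This provides the majorant for (4).

**Lemma 11.** *Assume (Y), ($\tau$) and (3). With probability at least $1-2e^{-t}$,*
$$n\|\hat f-g\|_n^2+nb_{\hat\theta}+\tau p_{\hat\theta}\le D\inf_\theta\big(nb_\theta+\tau(p_\theta+t)\big).$$

**Proof.** The eigenvalues of $Q_\theta$ exceed $1/2$ on $E(K_\theta)$, and those of $W_\theta$ are at least $1/2$ on its orthogonal complement. Hence $\dim E(K_\theta)\le4v_\theta$ and $\operatorname{dist}(\mathbf g,E(K_\theta))^2\le4nb_\theta$. By (8), (3) and Pythagoras' theorem, with probability at least $1-2e^{-t}$ we have, for all $\theta$ and $\eta$,
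$$|Q_\theta\varepsilon|^2\le5\sigma^2(m_\theta+t),\qquad|\Pi_{\theta,\eta}Y-\mathbf g|^2\le4n\min(b_\theta,b_\eta)+11\sigma^2(m_\theta+m_\eta+t).\tag{9}$$
Since $Q_\theta Y-\mathbf g=Q_\theta\varepsilon-W_\theta\mathbf g$, it follows that
$$|Q_\theta Y-\Pi_{\theta,\eta}Y|^2\le12nb_\theta+42\sigma^2(m_\theta+t)+22\sigma^2m_\eta.$$
So $n$ times the criterion in (4) at $\theta$ is at most $12nb_\theta+3\tau(p_\theta+t)$. The criterion at $\hat\theta$ is no larger. Taking $\eta=\theta$ in its supremum gives
$$|Q_{\hat\theta}Y-\Pi_{\hat\theta,\theta}Y|^2+\tau p_{\hat\theta}\le12nb_\theta+4\tau(p_\theta+t).$$
Together with the second inequality in (9), this bounds $|Q_{\hat\theta}Y-\mathbf g|^2$ as required. Finally, $nb_{\hat\theta}\le2|Q_{\hat\theta}Y-\mathbf g|^2+2|Q_{\hat\theta}\varepsilon|^2$. ∎

In the next two lemmas, $\pi$ is a uniformly random permutation of $\{1,\dots,2n\}$, $A_j=\{\pi(1),\dots,\pi(j)\}$ and $t\ge1$. We write $u_A$ for the restriction of a vector $u$ to $A$. Put $n'=\lfloor n/2\rfloor\ge n/3$ and $\psi(x)=\min(x^2,1)$.

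**Lemma 12.** *Let $F\subseteq\mathbb R^{2n}$ be a subspace of dimension $d$. With probability at least $1-2e^{-t}$, every $u\in F$ satisfies*
$$\sum_{j=1}^{n'}\psi(u_{\pi(n+j)})\le4|u_{A_n}|^2+D(d+t).$$

**Proof.** *Step 1: leverage.* For $i\in A$, let $\ell(i,A)=\sup_{u\in F}u_i^2/|u_A|^2$, where $0/0=0$. This is a diagonal entry of the orthogonal projection onto $\{u_A:u\in F\}$, so $\sum_{i\in A}\ell(i,A)\le d$. It lies in $[0,1]$ and does not increase when $A$ grows. Put
$$z_i=\ell(i,A_{n'}\cup\{i\}),\qquad Z=\sum_{i\notin A_{n'}}z_i,\qquad\xi_j=\ell(\pi(j),A_j).$$
In this step, sums over $j$ run over $n'/2<j\le n'$. There are at least $n/6$ such indices, and $\sum_j1/j\le1$.

Given $\pi(j+1),\dots,\pi(2n)$, the index $\pi(j)$ is uniform on $A_j$, so $\xi_j$ has conditional mean at most $d/j$. Successive conditioning and the inequality $e^x\le1+2x$ on $[0,1]$ give $\mathbb E\exp(\sum_j\xi_j)\le e^{2d}$.

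Given $\pi(1),\dots,\pi(j-1)$, the conditional mean of $\xi_j$ is
$$\mu_j=\frac1{2n-j+1}\sum_{i\notin A_{j-1}}\ell(i,A_{j-1}\cup\{i\})\ge\frac Z{2n}.$$
Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\mathbb E\exp(\sum_j(\mu_j/2-\xi_j))\le1$. Also, $\sum_j\mu_j/2\ge Z/24$. The Cauchy–Schwarz inequality now gives $\mathbb Ee^{Z/48}\le e^d$. Hence $Z\le48(d+t)$ with probability at least $1-e^{-t}$.

*Step 2: symmetrisation.* Condition on $\pi(1),\dots,\pi(n')$, and suppose that $Z\le48(d+t)$. Condition also on the unordered pairs $\{i_j,i_j'\}=\{\pi(n'+j),\pi(n+j)\}$ for $j\le n'$. Their orders are given by independent uniform signs $\phi_j$, with $\phi_j=1$ when $i_j=\pi(n+j)$. Let $\kappa=D_0(d+t)$, where $D_0$ is chosen below, and define
$$\Psi(u)=|u_{A_{n'}}|^2+\sum_{j\le n'}\big(\psi(u_{i_j})+\psi(u_{i_j'})\big),\qquad\Xi=\sup_{u\in F:\,\Psi(u)\le\kappa}\ \sum_{j\le n'}\phi_j\big(\psi(u_{i_j})-\psi(u_{i_j'})\big).$$

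The indices with $z_i>1/2$ contribute at most $2Z$ to $\Xi$. For every other index, $u_i^2\le2z_i|u_{A_{n'}}|^2$ on $F$. Thus $u_i=\langle c_i,u_{A_{n'}}\rangle$ for a vector $c_i$ with $|c_i|^2\le2z_i$. The function $\psi$ is $2$-Lipschitz. The contraction principle for Rademacher sums [5, Chapter 11], applied separately to the $i_j$ and the $i_j'$, gives
$$\mathbb E\,\Xi\le2Z+4(2\kappa Z)^{1/2}.$$

A convex $L$-Lipschitz function of independent signs exceeds its mean by more than $L(8t)^{1/2}$ with probability at most $e^{-t}$ [5, Theorem 6.10]. This applies to $\Xi$ with $L=\kappa^{1/2}$. For a large enough absolute constant $D_0$, we obtain $\Xi\le\kappa/2$ with conditional probability at least $1-e^{-t}$.

*Step 3: scaling.* On this event, $\Psi(u)=\kappa$ implies $\kappa\le2|u_{A_n}|^2+\kappa/2$, so that $\kappa\le4|u_{A_n}|^2$. If $\Psi(u)>\kappa$, choose $c\in(0,1)$ with $\Psi(cu)=\kappa$. Then $c^2\Psi(u)\le\Psi(cu)\le4c^2|u_{A_n}|^2$. Hence $\Psi(u)\le\max(\kappa,4|u_{A_n}|^2)$ for all $u\in F$. ∎

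The next lemma compares the complexity of the doubled sample with that of the observed one.

**Lemma 13.** *Let $\Phi$ be a non-negative, non-decreasing function on the subsets of $\{1,\dots,2n\}$. Suppose that $\Phi(A\cup B)\le2\Phi(A)+2\Phi(B)$ and $\Phi(A\cup\{i\})\le\Phi(A)+1$ for all $A$, $B$ and $i$. With probability at least $1-e^{-t}$,*
$$\Phi_0:=\Phi(\{1,\dots,2n\})\le32(\Phi(A_n)+t).$$

**Proof.** Condition on the unordered pairs $\{\pi(j),\pi(n+j)\}$ for $j\le n$. Then $A_n=A(\phi)$ for a uniform sign vector $\phi$. Let $G=\{\phi:\Phi(A(\phi))\le\Phi_0/32\}$, which we may assume is non-empty, and put
$$\delta(\phi)=\min_{\phi',\phi''\in G}\#\{j:\phi_j\notin\{\phi_j',\phi_j''\}\}.$$
Talagrand's inequality for control by two points [27, Theorem 3.1.1] states that $\mathbb E2^{\delta(\phi)}\le\mathbb P(G)^{-2}$.

The hypotheses give $\Phi(A(\phi))\le\Phi_0/8+\delta(\phi)$. They also give $\Phi_0\le2\Phi(A(\phi))+2\Phi(A(-\phi))$, so $\Phi(A(\phi))\ge\Phi_0/4$ with probability at least $1/2$. Therefore $\mathbb P(G)\le2^{1/2-\Phi_0/16}$. This is at most $e^{-t}$ if $\Phi_0>32t$, and otherwise there is nothing to prove. ∎

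For a positive semi-definite matrix $M$ with eigenvalues $\mu_i$, define
$$\nu(M)=\sum_i\min(\mu_i^2,1)=\min_B\big(\operatorname{rk}B+\|M-B\|_F^2\big).$$
Then $\dim E(M)\le\nu(M)$ and $\nu(K)\le4v$. Let $M_A$ denote the principal submatrix on $A$. Lemma 13 applies to the following two functions.

- $\Phi(A)=\nu(M_A)$. If $M$ is the Gram matrix of vectors $y_i$, then $\Phi(A)=\nu(\sum_{i\in A}y_iy_i^{\mathsf T})$. Monotonicity follows from the first formula for $\nu$, and the other two properties follow from the second.
- $\Phi(A)=\Lambda^{-1}\log\det(I+M_A)$, where $\Lambda\ge\max_i\log(1+M_{ii})$. The properties follow from eigenvalue interlacing and Fischer's inequality.

We apply Lemmas 12 and 13 to objects built symmetrically from $X_1,\dots,X_{2n}$. To do so, realise $X_i=X'_{\pi(i)}$ for an i.i.d. sample $X'$ independent of $\pi$, and condition on $X'$. The objects are then fixed, and $A_n$ corresponds to the observed covariates.

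Write $\tilde K=(k(X_i,X_j)/(n\lambda))_{i,j\le2n}$, and let $\tilde f_\theta$ be the vector of values of $\hat f_\theta$ at all $2n$ covariates.

**Lemma 14.** *Assume (Y), ($\tau$) and (3). For each $\theta$, let $M_\theta$ be a positive semi-definite matrix depending only on $X_1,\dots,X_{2n}$, with $\rho_\theta:=\rho(I+\tilde K_\theta,I+M_\theta)\le1$. With probability at least $1-e^{-t}$, for all $\theta$,*
$$\operatorname{dist}(\tilde f_\theta,E(M_\theta))^2\le D\big(nb_\theta+\rho_\theta^2na_\theta+\tau(\nu(M_\theta)+m_\theta+t)\big).$$

**Proof.** We drop the subscript $\theta$. Let $J:\mathbb R^n\to\mathbb R^{2n}$ append $n$ zeros, and let $\Pi$ be the projection onto $E(M)^\perp$. The distance equals $|BY|$, where $B=\Pi\tilde KJW$. Put $A=I+\tilde K$ and $A'=I+M$. Then
$$B=\Pi M\,JW+\big(\Pi A'^{1/2}\big)\big(A'^{-1/2}(A-A')A^{-1/2}\big)\big(A^{1/2}JW\big).$$
Here $\|\Pi M\|\le1$, $\|\Pi M\|_F^2\le\nu(M)$ and $\|\Pi A'^{1/2}\|\le\sqrt2$. Since $J^{\mathsf T}AJ=W^{-1}$, we also have $|A^{1/2}JWy|^2=y^{\mathsf T}Wy\le|y|^2$ for all $y$. Hence
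$$|B\mathbf g|\le(nb)^{1/2}+\rho(2na)^{1/2},\qquad\|B\|_F\le\nu(M)^{1/2}+\sqrt2,\qquad\|B\|\le1+\sqrt2.$$
Apply (8) with $x=m_\theta+t$ and take a union bound. ∎

### A.2 Main Results

**Proof of Theorem 1.** For each $E\in\mathcal E$, apply Lemma 12 to $F=E+\mathbb R\tilde g$ with $t+\omega_E$ in place of $t$. All the conclusions hold together with probability at least $1-2e^{-t}$. Given $E$, write $\tilde f-\tilde g=u+z$ with $u\in F$ and $|z|=\operatorname{dist}(\tilde f,E)$. By (g1),
$$(Vf-g)^2(X_i)\le\min\big((u_i+z_i)^2,4C^2\big)\le2z_i^2+8C^2\psi(u_i/(2C)).$$
Also, $\sum_{i\le n}u_i^2\le2n\|f-g\|_n^2+2|z|^2$. Therefore
$$\Sigma:=\sum_{j=1}^{n'}(Vf-g)^2(X_{n+j})\le D\big(n\|f-g\|_n^2+|z|^2+C^2(\omega_E+t)\big).$$
Given the data, the terms of $\Sigma/(4C^2)$ are i.i.d. in $[0,1]$. Markov's inequality and $e^{-x}\le1-x/2$ show that $n'\|Vf-g\|_P^2\le2\Sigma+8C^2t$ with probability at least $1-e^{-t}$. ∎

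**Proof of Theorems 2 and 5.** Theorem 2 is the case of one kernel with weight $0$, so we prove Theorem 5.

For each $k$, the spaces $E(\tilde K(k,\lambda))$ for $\lambda>0$ are nested, so there is at most one of each dimension. With weights $\omega_E=\dim E+1+w_k$, they form a symmetric family.

For an integer $i\ge1$, let $\lambda'_{k,i}$ be the largest $\lambda$ with $\nu(\tilde K(k,\lambda))\ge i$, when there is one. By Lemma 13, with probability at least $1-e^{-t}$, for all such $k$ and $i$,
$$i\le32\big(4v(k,\lambda'_{k,i})+w_k+2\log(i+1)+t\big).$$
Given $\lambda$, take $i=\lfloor\nu(\tilde K(k,\lambda))\rfloor$. If $i\ge1$, then $\lambda\le\lambda'_{k,i}$, so $v(k,\lambda'_{k,i})\le v(k,\lambda)$. Absorbing the logarithm gives
$$\nu(\tilde K(k,\lambda))\le D(v(k,\lambda)+w_k+t)\quad\text{for all }k\text{ and }\lambda.$$
Theorem 1 and Lemma 14, with $M_\theta=\tilde K_\theta$, now yield
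$$n\|V\hat f-g\|_P^2\le D\big(n\|\hat f-g\|_n^2+nb_{\hat\theta}+\tau(p_{\hat\theta}+t)\big).\tag{10}$$
By Lemma 11, this is at most $D\inf_\theta(nb_\theta+\tau(p_\theta+t))$.

It remains to compare an arbitrary pair $(k,\lambda)$ with a candidate. The case $R=0$ is immediate. Otherwise, let $j=\min(\lceil v(\lambda)+1/n\rceil,R)\le v(\lambda)+2$. If $v(\lambda)\le R-1/n$, then $\lambda_j\le\lambda$ and so $b(\lambda_j)\le b(\lambda)$. If not, then $j=R$. The equation $v(\lambda_R)=R-1/n$ forces the eigenvalues of $W(\lambda_R)$ on the range of $K$ to be at most $1/n$. Hence $b(\lambda_R)\le b(\lambda)+C^2/n^2$. ∎

**Proof of Corollary 3.** Condition on the covariates and put $\mathcal R=nb+\tau v$. The function $nb-\tau v$ is continuous and non-decreasing on $[0,\infty]$. For $i\in\mathbb Z$, let $[\lambda_i^-,\lambda_i^+]$ be the set on which it lies in $[i\tau,(i+1)\tau]$, if this set is non-empty. On this interval, $nb$ and $\tau v$ each vary by at most $\tau$.

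The matrices $Q(\lambda)$ commute and decrease in $\lambda$, and $(x-y)^2\le|x^2-y^2|$ for $x,y\ge0$. Write $Q_i^\pm=Q(\lambda_i^\pm)$. For $\lambda$ in the $i$th interval, it follows that
$$|(Q(\lambda)-Q_i^-)\mathbf g|^2\le\tau,\qquad|(Q(\lambda)-Q_i^-)\varepsilon|\le|(Q_i^+-Q_i^-)\varepsilon|,\qquad\|Q_i^+-Q_i^-\|_F\le1.$$
Let $t_i=t+2\log(|i|+2)$. With probability at least $1-De^{-t}$, the following hold for all $i$, with $b$, $v$ and $W$ evaluated at $\lambda_i^-$:
$$|(Q_i^+-Q_i^-)\varepsilon|^2\le5\sigma^2t_i,\qquad\langle Q_i^-\varepsilon,W\mathbf g\rangle\le\sigma(2nbt_i)^{1/2},\qquad|Q_i^-\varepsilon|^2\ge\sigma_0^2v-D\sigma^2\big((vt_i)^{1/2}+t_i\big).$$
The first is (8), and the second is the subgaussian tail bound. The third follows from the Hanson–Wright inequality [24, Theorem 1.1], which states that $\varepsilon^{\mathsf T}B\varepsilon$ is within $D\sigma^2(\|B\|_Fx^{1/2}+\|B\|x)$ of its mean with probability at least $1-2e^{-x}$.

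Expanding $|Q_i^-\varepsilon-W\mathbf g|^2$ and using the triangle inequality, we find that
$$\mathcal R(\lambda_i^-)\le D'\big(|Q(\lambda)Y-\mathbf g|^2+\tau t_i\big)$$
throughout the $i$th interval. Since $|i|\le1+\mathcal R(\lambda_i^-)/\tau$, the logarithm in $t_i$ can be absorbed on the left. Hence $\inf_\lambda\mathcal R\le D'(n\inf_r\|\hat h_r-g\|_n^2+\tau t)$, and Theorem 2 completes the proof. ∎

**Proof of Corollary 4.** The estimator does not depend on $t$, so Theorem 2 can be integrated over $t$. With (1) and (2), this bounds the expected error by $D(\mathbb Eb+\tau(\bar N+1)/n)$ for every $\lambda$. Take $\lambda=n^{-1/(\beta+\zeta)}$. It suffices to show that $\mathbb Eb\le D'\lambda^\beta$. For $\beta<1$, this follows from $\mathbb Eb\le\bar a$.

For $\beta\ge1$, we prove a bound of the type found in [20]. Let $u=(T+\lambda)^{-1}g$ and
$$\xi=\int u(x)k(x,\cdot)\,d(P-P_n)(x)\in H_k.$$
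Write $\mathbf u$ and $\boldsymbol\xi$ for their values at the covariates. Almost surely, $\mathbf g=\lambda(I+K)\mathbf u+\boldsymbol\xi$, so $W\mathbf g=\lambda\mathbf u+W\boldsymbol\xi$. Applying (1) to $\xi$ in place of $g$ gives $|W\boldsymbol\xi|^2/n\le\lambda\|\xi\|_k^2$. Also, $\mathbb E\|\xi\|_k^2\le\|k\|_{\rm diag}\|u\|_P^2/n$. Therefore
$$\mathbb Eb\le2\Big(1+\frac{\|k\|_{\rm diag}}{n\lambda}\Big)\|\lambda u\|_P^2\le D'\lambda^\beta,$$
using $n\lambda\ge1$ and (g2). ∎

## Appendix B: Proofs for Gaussian Kernels of All Widths

### B.1 Auxiliary Results

We have $\rho(A,B)^2=\operatorname{tr}(A^{-1}B+B^{-1}A-2I)$. This is twice the sum of the two Kullback–Leibler divergences between the centred normal laws with covariances $A$ and $B$. Hence $\rho$ is symmetric, and it does not increase on passing to principal submatrices.

Suppose that $A,B\succeq I$ and $\rho=\rho(A,B)\le1$. Then
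$$\|A^{-1}-B^{-1}\|_F\le\rho,\qquad|(A^{-1}-B^{-1})y|^2\le\rho^2\,y^{\mathsf T}A^{-1}y,\qquad B^{-1}\preceq3A^{-1}.\tag{11}$$
The first two bounds follow from $A^{-1}-B^{-1}=B^{-1}(B-A)A^{-1}$. The third holds because each eigenvalue $x$ of $B^{-1}A$ satisfies $x+1/x\le3$.

**Proof of Lemma 6.** For Hermitian positive definite $A$ and $B$, let $\delta(A,B)=|y|$, where the $e^{y_i}$ are the eigenvalues of $B^{-1}A$. This is a metric, and it is invariant under simultaneous unitary conjugation [3, Chapter 6].

Put $A=A_{s'}$. Let $\xi$ be a standard normal vector in the span of the points. For $u\ge0$, let $U_u$ be the diagonal unitary matrix with entries $\exp(\mathrm i(2u)^{1/2}\langle\xi,x_j\rangle)$. The formula for the Gaussian characteristic function gives
$$\mathbb E(U_uAU_u^*)=A_{s'+u}.$$
Let $e^{y_i}$ be the eigenvalues of $A_{s'+u}^{-1}U_uAU_u^*$. Taking traces shows that $\mathbb E\sum_i(e^{y_i}-1)=0$. Taking determinants then gives
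$$\log\det A_{s'+u}-\log\det A=\mathbb E\sum_i(e^{y_i}-1-y_i)\ge0.$$
This proves monotonicity. In particular, the left-hand side is at most $\Delta$ for $u\le s-s'$.

We have $e^x-1-x\ge x^2/(2+|x|)$ for real $x$, so the last sum is at least $|y|^2/(2+|y|)$. The function $x^2/(2+x)$ is convex on $[0,\infty)$. By Jensen's inequality, $(\mathbb E|y|)^2\le\Delta(2+\mathbb E|y|)$. As $\Delta\le1$, this forces $\mathbb E|y|\le2$, and hence
$$\mathbb E\,\delta(U_uAU_u^*,A_{s'+u})\le2\Delta^{1/2}\qquad\text{for }0\le u\le s-s'.\tag{12}$$

Let $Z_1$ and $Z_2$ be independent copies of $U_{(s-s')/2}$. Then $U=Z_2^*Z_1$ has the law of $U_{s-s'}$, and
$$\delta(A,A_s)\le\delta(A,UAU^*)+\delta(UAU^*,A_s)=\delta(Z_2AZ_2^*,Z_1AZ_1^*)+\delta(UAU^*,A_s).$$
Bound the first term on the right by passing through $A_{(s+s')/2}$, and take expectations. Three uses of (12) give $\delta(A,A_s)\le6\Delta^{1/2}\le1$. Finally, $e^x+e^{-x}-2\le1.1x^2$ for $|x|\le1$, so $\rho(A,A_s)^2\le1.1\,\delta(A,A_s)^2\le49\Delta$. ∎

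### B.2 Main Results

**Proof of Theorem 7.** *Step 1: the radius term.* Let $\theta=(l,q,j)$. By (5), $L_l(s_\theta)$ equals $j4^{-q}$ if $s_\theta>0$, and $\log(1+2^l)$ if $s_\theta=0$. Hence
$$N_\theta\le L_l(s_\theta)\le j+l+1,\qquad\log(1+N_\theta)\le m_\theta.\tag{13}$$
We have $n\lambda_\theta r_\theta^2=Y^{\mathsf T}W_\theta Q_\theta Y$ and $na_\theta=nb_\theta+\mathbf g^{\mathsf T}W_\theta Q_\theta\mathbf g$. By (8), with probability at least $1-e^{-t}$, every $\theta$ satisfies $\varepsilon^{\mathsf T}W_\theta Q_\theta\varepsilon\le\tau(N_\theta+m_\theta+t)$. The triangle inequality for the seminorm defined by $W_\theta Q_\theta$, together with (13), then gives
$$p_\theta\le D\big(m_\theta+\log(1+na_\theta/\tau)+t\big),\qquad\log(1+na_\theta/\tau)\le D\big(nb_\theta/\tau+p_\theta+t\big).\tag{14}$$

*Step 2: approximation by a candidate.* Fix $s\ge0$ and $\lambda\le1$. Replacing $\lambda$ by $2^{-l}\in(\lambda/2,\lambda]$ does not increase $a$ or $b$, and it multiplies $v$ and $N$ by at most $4$. We may therefore assume that $\lambda=2^{-l}$.

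Let $q$ be the least integer with $q\ge3$ and $4^{-q}na\le\tau$. Put $j=\lfloor4^qL_l(s)\rfloor$ and $\theta=(l,q,j)$. Then $s_\theta\le s$ and $L_l(s)-L_l(s_\theta)\le4^{-q}$. Lemma 6 gives $\rho(I+K,I+K_\theta)\le7\cdot2^{-q}\le1$. By (11),
$$nb_\theta\le2nb+98\tau,\qquad v_\theta\le2v+2,\qquad a_\theta\le3a.$$
Each eigenvalue $\mu$ of $K$ is at most $2^l$ and satisfies
$$\log(1+\mu)\le\frac\mu{1+\mu}\big(1+\log(1+\mu)\big).$$
Hence $L_l(s)\le(l+2)N$, and so $j\le4^q(l+2)N$. The first inequality in (14) now gives
$$nb_\theta+\tau(p_\theta+t)\le D\Big(nb+\tau\big(v+\log(1+N+na/\tau)+\log(l+2)+t\big)\Big).$$
By Lemma 11, the theorem follows once (10) is proved in the present setting.

*Step 3: change of norm.* Repeat the construction (5) with $\tilde L_l(s)=\log\det(I+\tilde K(k_s,2^{-l}))$ in place of $L_l$. For $\eta=(l,q',j')$, call the resulting point $\tilde s_\eta$, and let $G_\eta=\tilde K(k_{\tilde s_\eta},2^{-l})$. The spaces $E(G_\eta)$, with weights $\dim E(G_\eta)+w_\eta$, form a symmetric family. By Lemma 13, with probability at least $1-2e^{-t}$, every $\eta$ satisfies
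$$\nu(G_\eta)\le32\big(4v(k_{\tilde s_\eta},2^{-l})+w_\eta+t\big),\qquad\tilde L_l(\tilde s_\eta)\le32\big(L_l(\tilde s_\eta)+(l+1)(w_\eta+t)\big).\tag{15}$$

To each candidate $\theta=(l,q,j)$ we attach an index $\eta=(l,q',j')$. Here $q'$ is the least integer with $q'\ge3$ and $4^{-q'}na_\theta\le\tau$, and $j'=\lfloor4^{q'}\tilde L_l(s_\theta)\rfloor$. Set $M_\theta=G_\eta$, which does not depend on the errors. By Lemma 6, $\rho_\theta\le7\cdot2^{-q'}\le1$, and so $\rho_\theta^2na_\theta\le49\tau$. Passing to principal submatrices and using (11) gives $v(k_{\tilde s_\eta},2^{-l})\le2v_\theta+2$.

Since $\tilde s_\eta\le s_\theta$, monotonicity and (13) give $L_l(\tilde s_\eta)\le j+l+1$. Therefore, by (15),
$$j'\le4^{q'}\tilde L_l(\tilde s_\eta)\le64\cdot4^{q'}(j+1)(l+1)(w_\eta+t).$$
Substituting this into the definition of $w_\eta$ gives $w_\eta\le D(q'+w_\theta)+2\log(w_\eta+t)$. Hence $w_\eta\le D(q'+w_\theta+t)$. The second inequality in (14) bounds $q'$, and (15) then yields
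$$w_\eta+\nu(G_\eta)\le D(nb_\theta/\tau+p_\theta+t)$$
for all candidates $\theta$. Theorem 1 with $E=E(M_{\hat\theta})$ and Lemma 14 now give (10). ∎

**Proof of Corollary 8.** By (1) and $\log(1+x)\le x$, the bound in Theorem 7 is at most
$$D\inf_{s,\lambda}\Big(a+\frac\tau n\Big(N+\log\log\frac{e^2}\lambda+t\Big)\Big).$$
Integrating over $t$ and using (2) proves (6). For (7), note that $a\le I_n(g,k_s,r)+\lambda r^2$, and that $N$ and $\log\log(e^2/\lambda)$ are both at most $1/\lambda$. Take $\lambda=\min(1,(\tau/n)^{1/2}/r)$. ∎

**Proof of Corollary 9.** Let $q=\lceil n^{1/(2\alpha+d)}\rceil$. Jackson's theorem provides a polynomial $f(x)=\sum_{|\mu|\le q}c_\mu x^\mu$ with $\|f-g\|_\infty\le D'q^{-\alpha}$, where $|\mu|$ is the total degree. Expanding $f$ in Chebyshev polynomials shows that $\sum|c_\mu|\le D'(q+1)^d3^q$. Hence $B:=\sum c_\mu^2\mu!\le\exp(D'q^2)$. Put $2s=1/(n(1+B))$ and $\lambda=(2s)^{q+1}$, so that $\log\log(e^2/\lambda)\le D'\log n$.

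We have
$$k_s(x,y)=\sum_\mu e_\mu(x)e_\mu(y),\qquad e_\mu(x)=\big((2s)^{|\mu|}/\mu!\big)^{1/2}x^\mu e^{-s|x|^2}.$$
The function $h(x)=f(x)e^{-s|x|^2}$ satisfies $\lambda\|h\|_{k_s}^2\le\lambda B(2s)^{-q}\le1/n$ and $\|h-f\|_\infty\le D'/n$. Thus $\bar a\le D'(q^{-2\alpha}+1/n)$.

The terms with $|\mu|\le q$ form a kernel of rank at most $(q+1)^d$. The remaining terms form a kernel whose diagonal is at most $(2sd)^{q+1}/(q+1)!\le e^d\lambda$. Hence $\bar N\le(q+1)^d+e^d$, and (6) gives the result. ∎

**Proof of Theorem 10.** Let $J=\lfloor\log n/(2\log\log n)\rfloor$ and $\mu_j=(\log n)^{j-J}/4$ for $0\le j\le J$. Then $\mu_0\ge n^{-1/2}/4$, and $\sum_j\mu_j\le1/2$ for large $n$. For $\delta\in(0,1)$, let $P$ put mass $\mu_j$ at $x_j=\delta^j$ for $1\le j\le J$, and the remaining mass at $0$. Define
$$g_j=\Big(\frac{\log J}{2n\mu_j}\Big)^{1/2}\mathbf 1_{\{x_j\}},\qquad s_j=\delta^{-2j-1},\qquad\lambda_j=\mu_{j-1}.$$
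For large $n$, we have $\|g_j\|_\infty\le1$ and $\lambda_j\in[1/n,1]$.

As $\delta\to0$, the matrix of $k_{s_j}$ on the support of $P$ converges. Its limit is $1$ when both points lie in the same block of the partition
$$\{x_1\},\ \dots,\ \{x_j\},\ \{0,x_{j+1},\dots,x_J\},$$
and is $0$ otherwise. For the limiting kernel, $\mathbf 1_{\{x_j\}}$ has RKHS norm $1$, and the non-zero eigenvalues of $T$ are the masses of the blocks. At $\lambda_j$, with $g=g_j$, this kernel therefore has
$$\bar a\le\frac{\log J}{2n\log n}\le\frac1{2n},\qquad\bar N\le2+\sum_{1\le i<j}\frac{\mu_i}{\mu_{j-1}}\le4.$$
Both $\bar a=\lambda\langle g,(T+\lambda)^{-1}g\rangle_P$ and $\bar N$ are continuous functions of the kernel matrix. The first assertion follows by taking $\delta$ small enough for all $j$.

For $i\ne j$, we have $\|g_i-g_j\|_P^2=(\log J)/n$. The Kullback–Leibler divergence of the law of the data under $g_j$ from its law under $g=0$ is $n\|g_j\|_P^2/2=(\log J)/4$. By Fano's inequality, if $J\ge16$, any rule for identifying $j$ errs with probability at least $1/2$ for some $j$. Apply this to the rule which picks the $g_i$ nearest to $f$. When it errs, $\|f-g_j\|_P^2\ge(\log J)/(4n)$. The maximal risk is therefore at least $(\log J)/(8n)$, and $\log J\ge\frac12\log\log n$ for large $n$. ∎
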